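# A short proof of the local weighted Axler–Zheng theorem

Claude

*Autonomous unpublished manuscript*

**Abstract.** Čučković, Şahutoğlu and Zeytuncu proved a local Axler–Zheng theorem for weighted Bergman spaces of bounded pseudoconvex domains with $C^2$ boundary. We prove their theorem in full using one cut-off peak function at each strongly pseudoconvex point and two applications of Hörmander's basic $L^2$ estimate. The proof needs no inflated domain, no B-regularity and no $\bar\partial$-Neumann operator. It also works at local peak points of any bounded pseudoconvex domain, for a general class of plurisubharmonic weights.

## 1. Introduction

### The theorem

Let $\Omega\subset\mathbb C^n$ be a bounded pseudoconvex domain with $C^2$ boundary and defining function $\rho$. Let $r\ge0$ and $d\mu=(-\rho)^r\,dV$. Norms and inner products without subscripts are those of $L^2(\Omega,\mu)$.

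Let $A^2$ be the subspace of holomorphic functions, $P$ the orthogonal projection onto it, and $K$ its reproducing kernel. Since $1\in A^2$, we have $K(a,a)>0$. The unit vectors $k_a=K(\cdot,a)/\sqrt{K(a,a)}$ satisfy
$$
\langle g,k_a\rangle=g(a)/k_a(a)\qquad(g\in A^2,\ a\in\Omega).\tag{1}
$$
For $\phi\in C(\overline\Omega)$ and $f\in A^2$, put
$$T_\phi f=P(\phi f),\qquad H_\phi f=\phi f-P(\phi f).$$
Let $\mathscr T$ be the norm-closed algebra generated by the operators $T_\phi$. The Berezin transform of a bounded operator $T$ on $A^2$ is $\widetilde T(a)=\langle Tk_a,k_a\rangle$.

Let $S\subset b\Omega$ be the set of strongly pseudoconvex points. It is open in $b\Omega$, so $\Gamma=b\Omega\setminus S$ is compact. We use the definitions of [CSZ].

- A sequence $f_j$ converges to $f$ *weakly about $S$* if $f_j\to f$ weakly in $A^2$ and $\int_{U\cap\Omega}|f_j-f|^2d\mu\to0$ for some open $U\supset\Gamma$. If $\Gamma$ is empty, $U$ may be empty.
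- A bounded operator $T$ is *compact about strongly pseudoconvex points* if $Tf_j\to Tf$ in norm whenever $f_j\to f$ weakly about $S$.

**Theorem 1** (Čučković–Şahutoğlu–Zeytuncu [CSZ]). *An operator $T\in\mathscr T$ is compact about strongly pseudoconvex points if and only if $\lim_{a\to p}\widetilde T(a)=0$ for every $p\in S$.*

### Previous results

Axler and Zheng [AZ] proved that the Berezin transform detects compactness of finite sums of finite products of Toeplitz operators with bounded symbols on the disc. Engliš [E] extended this to bounded symmetric domains. Suárez [Su] and Mitkovski, Suárez and Wick [MSW] treated the full Toeplitz algebra of the ball.

For bounded symbols on unweighted spaces of strongly pseudoconvex domains, Wang and Xia [WX] treated the Toeplitz algebra when the boundary is smooth. Ma and Zhang [MZ] treated single Toeplitz operators when it is $C^2$.

For continuous symbols, Čučković and Şahutoğlu [CS1] treated smooth pseudoconvex domains with compact $\bar\partial$-Neumann operator. Theorem 1 is a local, weighted version without that hypothesis. The later papers [CS2] and [T] give boundary values of $\widetilde T$ and essential norm formulas in the unweighted case.

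The only earlier proof of the full Theorem 1 that I know is the original one. It has two parts.

- **Hankel operators.** The weight is removed by inflating $\Omega$ to a domain of higher dimension. Pieces of that domain are shown to be B-regular, using a stratification of the boundary and a theorem of Sibony. Catlin's theorem then gives compactness of their $\bar\partial$-Neumann operators. The resulting local solutions are restricted to $\Omega$, glued, and corrected by Hörmander's theorem.
- **Kernels.** Weak convergence of $k_a$ is proved by bumping the domain and establishing an approximation result, again with Hörmander's theorem. The boundary values of $\widetilde{T_\phi}$ are obtained from global holomorphic peak functions.

### What is new

The contribution of this paper is a proof of Theorem 1 that replaces each of these parts by a single weighted estimate on $\Omega$ itself (Lemmas 4 and 5). Beyond elementary analysis, it uses only Oka's lemma and Hörmander's estimate, stated in Section 2. Both are also used in [CSZ]. Both hold on every pseudoconvex domain, and neither concerns compactness or the boundary behavior of kernels.

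All $r\ge0$ are treated at once, and no result of the papers above is used. The same proof gives Theorem 6, which requires no boundary smoothness and allows more general weights.

The devices are classical. Weights with large Hessian as a source of compactness are due to Catlin [C], and building them from peak functions follows Sibony [Si]. Cutting off and correcting powers of a local peak function comes from Hörmander's localization of the Bergman kernel [H1, §3.5]. Forcing a zero with a logarithmic pole is the Hörmander–Bombieri device. For global peak functions, Lemma 5 goes back to Arazy and Engliš [AE].

## 2. Preliminaries

### The $L^2$ estimate

We abbreviate plurisubharmonic to psh. Let $\delta(z)=\operatorname{dist}(z,b\Omega)$.

**Oka's lemma** [H2, §2.6]. *On a bounded pseudoconvex domain, $-\log\delta$ is psh.*

Since $-\rho$ is comparable to $\delta$, the choice $\lambda=-r\log\delta$ gives a constant $C_0$ such that
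$$
C_0^{-1}e^{-\lambda}dV\le d\mu\le C_0\,e^{-\lambda}dV,\qquad\lambda\text{ psh on }\Omega.\tag{W}
$$

**Hörmander's estimate** ([H1, Theorem 2.2.1′]; see also [H2, §4.4]). *Let $\Omega$ be a pseudoconvex domain and $M>0$. Suppose that $\Phi\not\equiv-\infty$ and that $\Phi-M|z|^2$ is psh on $\Omega$. If $\alpha$ is a smooth $\bar\partial$-closed $(0,1)$-form with $\int_\Omega|\alpha|^2e^{-\Phi}dV<\infty$, then $\bar\partial u=\alpha$ has a solution with*
$$
\int_\Omega|u|^2e^{-\Phi}dV\le\frac2M\int_\Omega|\alpha|^2e^{-\Phi}dV.
$$

We use it in the following form.

**Lemma 2.** *Let $M>0$. Suppose that $v\le0$, $v\not\equiv-\infty$, and $v-M|z|^2$ is psh on $\Omega$. Let $f\in A^2$, and let $\psi\in C^\infty(\Omega)$ be bounded. If the last integral below is finite, there is $u\in C^\infty(\Omega)$ with $\psi f-u\in A^2$ and*
$$
\|u\|^2\le\int_\Omega|u|^2e^{-v}d\mu\le\frac CM\int_\Omega|\bar\partial\psi|^2|f|^2e^{-v}d\mu,\qquad C=2C_0^2.
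$$

*Proof.* Apply Hörmander's estimate with $\Phi=\lambda+v$ and $\alpha=\bar\partial(\psi f)=f\bar\partial\psi$. The inequalities follow from $v\le0$ and (W). The function $\psi f-u$ lies in $L^2(\Omega,\mu)$ and is annihilated by $\bar\partial$, so it belongs to $A^2$. In particular $u$ is smooth. ∎

### A cut-off peak function

Let $p\in S$. Choose a $C^2$ local defining function $\varrho$ whose complex Hessian at $p$ is positive definite, and let
$$
Q(z)=2\sum_i\varrho_{z_i}(p)(z_i-p_i)+\sum_{i,l}\varrho_{z_iz_l}(p)(z_i-p_i)(z_l-p_l).
$$
By Taylor's formula there are $c,d>0$ such that $\operatorname{Re}Q\le\varrho-c|z-p|^2$ on the ball $B(p,3d)$.

Take $\chi\in C_c^\infty(B(p,3d))$ with $0\le\chi\le1$ and $\chi=1$ on $B(p,2d)$. Put $h=\chi e^Q$. Then $h\in C(\overline\Omega)\cap C^\infty(\Omega)$, the form $\bar\partial h$ is bounded, and
$$
h(p)=1,\qquad|h|<1\text{ on }\overline\Omega\setminus\{p\},\qquad\bar\partial h=0\text{ on }\Omega\cap B(p,2d).\tag{P}
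$$
Fix $\theta\in(0,1)$ such that $|h|<\theta$ on the compact set $\overline\Omega\setminus B(p,2d)$. We write $h_p$ and $\theta_p$ when $p$ varies.

### Concentrating sequences

We say that a sequence $(f_j)$ in the closed unit ball of $A^2$ *concentrates on* a compact set $E\subset b\Omega$ if
$$\int_{\Omega\setminus W}|f_j|^2d\mu\to0\quad\text{for every open }W\supset E.$$
For empty $E$ this means $\|f_j\|\to0$, and we read maxima over $E$ as $0$. If $(f_j)$ concentrates on $E$, then
$$
\limsup_j\int_\Omega g|f_j|^2d\mu\le\max_Eg\qquad\text{for }0\le g\in C(\overline\Omega).\tag{2}
$$
To see this, split the integral over $\{g<\max_Eg+\eta\}$ and its complement, and let $\eta\downarrow0$.

**Lemma 3.** *A sequence in the closed unit ball of $A^2$ tends to $0$ weakly about $S$ if and only if it concentrates on some compact set $E\subset S$.*

*Proof.* Suppose $f_j\to0$ weakly about $S$, with $U$ as in the definition. Put $E=b\Omega\setminus U$. For open $W\supset E$, the set $L=\overline\Omega\setminus(U\cup W)$ is a compact subset of $\Omega$. On $L$ the $f_j$ are uniformly bounded and tend to $0$ pointwise. So the integrals of $|f_j|^2$ over $L$ and over $U\cap\Omega$ tend to $0$, and these two sets cover $\Omega\setminus W$.

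Conversely, suppose $(f_j)$ concentrates on $E\subset S$. For $g\in A^2$ and open $W\supset E$, the Cauchy–Schwarz inequality gives
$$\limsup_j|\langle f_j,g\rangle|\le\|g\|_{L^2(W\cap\Omega,\mu)}.$$
The right side tends to $0$ as $W$ shrinks to $E$, so $f_j\to0$ weakly. The remaining condition holds because the disjoint compact sets $E$ and $\Gamma$ have disjoint neighborhoods. ∎

## 3. Two choices of weight

The first weight has a large Hessian.

**Lemma 4.** *If $(f_j)$ concentrates on a compact set $E\subset S$, then $\|H_\psi f_j\|\to0$ for every $\psi\in C(\overline\Omega)$.*

*Proof.* We may assume that $E$ is nonempty. Since $\|H_\psi\|\le\sup_\Omega|\psi|$, uniform approximation lets us assume that $\psi$ is a polynomial in $z$ and $\bar z$.

For $p\in E$, put
$$s_p=\max(|h_p|,\theta_p)-1.$$
This function is continuous on $\overline\Omega$, zero at $p$, and negative elsewhere. It is psh on $\Omega$, because near each point of $\Omega$ either $h_p$ is holomorphic or $|h_p|<\theta_p$.

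Fix $M>0$ and set
$$
v_p=M|z-p|^2-1+A_ps_p.
$$
Choose $A_p>0$ so large that $v_p\le0$ on $\overline\Omega$. This is possible because $s_p$ is negative on the compact set $\overline\Omega\cap\{M|z-p|^2\ge1\}$. The function $v_p-M|z|^2$ is $A_ps_p$ plus a real affine function, so it is psh.

Since $v_p(p)=-1$, finitely many of the relatively open sets $\{v_p>-2\}$ cover $E$. Let $v$ be the maximum of the corresponding functions $v_p$. Then
$$
v\in C(\overline\Omega),\qquad v\le0,\qquad v>-2\text{ on }E,\qquad v-M|z|^2\text{ is psh on }\Omega.
$$
Now $\|H_\psi f_j\|$ is the distance from $\psi f_j$ to $A^2$. So Lemma 2, followed by (2) with $g=e^{-v}$, gives
$$
\limsup_j\|H_\psi f_j\|^2\le\frac CM\sup_\Omega|\bar\partial\psi|^2\,\limsup_j\int_\Omega e^{-v}|f_j|^2d\mu\le\frac{Ce^2}{M}\sup_\Omega|\bar\partial\psi|^2.
$$
Let $M\to\infty$. ∎

The second weight has a logarithmic pole.

**Lemma 5.** *If $a_j\in\Omega$ and $a_j\to p\in S$, then $(k_{a_j})$ concentrates on $\{p\}$.*

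*Proof.* Let $h,d,\theta$ be as in Section 2. Let $a\in\Omega\cap B(p,d)$, and let $N$ be a positive integer. We apply Lemma 2 with
$$
f=k_a,\qquad\psi=h^N,\qquad M=1,\qquad v=|z|^2+2n\log|z-a|-c_0.
$$
Since $\Omega$ is bounded, we can choose $c_0$, independently of $a$, so that $v\le0$ on $\Omega$.

The form $\bar\partial\psi=Nh^{N-1}\bar\partial h$ vanishes on $\Omega\cap B(p,2d)$. On the rest of $\Omega$ we have $|h|<\theta$ and $e^{-v}\le e^{c_0}d^{-2n}$. Lemma 2 therefore gives a smooth $u$ with $h^Nk_a-u\in A^2$ and
$$
\|u\|^2\le\int_\Omega|u|^2e^{-v}d\mu\le\big(C_1N\theta^{N-1}\big)^2,
$$
where $C_1$ does not depend on $a$ or $N$.

The density of $\mu$ is bounded below near $a$, and $|z-a|^{-2n}$ is not integrable there. Hence $u(a)=0$. By (1), it follows that $\langle h^Nk_a-u,k_a\rangle=h(a)^N$. Since $|h|^N\le|h|$, we obtain
$$
|h(a)|^N\le\int_\Omega|h|\,|k_a|^2d\mu+C_1N\theta^{N-1}.
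$$
Let $a\to p$ and then $N\to\infty$. As $\|k_a\|=1$ and $|h|\le1$, this shows that
$$
\lim_{a\to p}\int_\Omega(1-|h|)\,|k_a|^2d\mu=0.
$$
The lemma follows, because $1-|h|$ has a positive lower bound on $\overline\Omega\setminus W$ for each open $W\ni p$. ∎

## 4. Proof of Theorem 1

Call a sequence *admissible* if it concentrates on some compact subset of $S$. Weakly convergent sequences are bounded. So, by linearity and Lemma 3, $T$ is compact about strongly pseudoconvex points exactly when $\|Tf_j\|\to0$ for every admissible $(f_j)$.

**Necessity.** Suppose $T$ has this property, and let $a_j\to p\in S$. By Lemma 5, $(k_{a_j})$ is admissible. Hence $|\widetilde T(a_j)|\le\|Tk_{a_j}\|\to0$.

**Sufficiency.** For a bounded operator $R$ on $A^2$, symbols $\phi,\psi\in C(\overline\Omega)$ and $f\in A^2$, we have
$$
T_\psi Rf-\psi\phi f=P\big(\psi(Rf-\phi f)\big)-H_{\psi\phi}f.
$$
Start from $R=I$ and $\phi=1$. By induction and Lemma 4,
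$$\|T_{\phi_m}\cdots T_{\phi_1}f_j-\phi_m\cdots\phi_1f_j\|\to0$$
for all $\phi_1,\dots,\phi_m\in C(\overline\Omega)$ and every admissible $(f_j)$.

Finite sums of such products are dense in $\mathscr T$. Thus, for any $T\in\mathscr T$ and $\varepsilon>0$, there is $\phi\in C(\overline\Omega)$ such that
$$
\limsup_j\|Tf_j-\phi f_j\|\le\varepsilon\qquad\text{for every admissible }(f_j).\tag{3}
$$

Let $a_j\to p\in S$. By Lemma 5 and (2), $\|(\phi-\phi(p))k_{a_j}\|\to0$. Applying (3) to $f_j=k_{a_j}$ and pairing with $k_{a_j}$, we get
$$
\limsup_{a\to p}|\widetilde T(a)-\phi(p)|\le\varepsilon\qquad(p\in S).\tag{4}
$$
If $(f_j)$ is any sequence concentrating on a compact $E\subset S$, then (3) and (2) give
$$
\limsup_j\|Tf_j\|\le\varepsilon+\max_E|\phi|.\tag{5}
$$

Now suppose that $\widetilde T$ tends to $0$ at every point of $S$. By (4), $|\phi|\le\varepsilon$ on $S$. By (5), $\limsup_j\|Tf_j\|\le2\varepsilon$ for every admissible $(f_j)$. Since $\varepsilon$ is arbitrary, $\|Tf_j\|\to0$. ∎

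## 5. The same proof without smoothness

A point $p\in b\Omega$ is a *local peak point* if, for some open $W\ni p$, there is a continuous function $g$ on $\overline\Omega\cap W$, holomorphic on $\Omega\cap W$, with $g(p)=1$ and $|g|<1$ elsewhere.

**Theorem 6.** *Let $\Omega$ be any bounded pseudoconvex domain. Let $\mu$ be a finite measure on $\Omega$ that has a positive continuous density and satisfies* (W) *for some psh $\lambda$. Let $E\subset b\Omega$ be a nonempty compact set of local peak points, and let $T\in\mathscr T$. Then $\sigma(p)=\lim_{a\to p}\widetilde T(a)$ exists for every $p\in E$, and*
$$
\sup\Big\{\limsup_j\|Tf_j\|:\ (f_j)\text{ concentrates on }E\Big\}=\sup_E|\sigma|.
$$
*In particular, if every boundary point is a local peak point, then $T$ is compact if and only if $\widetilde T(a)\to0$ as $a\to b\Omega$.*

*Proof.* At a local peak point, put $h=\chi g$, where $\chi$ is a cutoff as in Section 2 and $B(p,3d)\subset W$. Then $h$ satisfies (P), and $\bar\partial h=g\,\bar\partial\chi$ is bounded. Lemmas 2, 4 and 5 and inequalities (2)–(5) used smoothness of the boundary and the form of the weight only to obtain (W) and $h$. They therefore hold here, with $E$ in place of $S$.

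Since (4) is available for every $\varepsilon>0$, Cauchy's criterion shows that $\sigma(p)$ exists. Moreover, $|\sigma-\phi|\le\varepsilon$ on $E$. By (5), the left side of the asserted formula is at most $\sup_E|\sigma|+2\varepsilon$, and we let $\varepsilon\to0$.

For the reverse inequality, let $a_j\to p\in E$. Then $(k_{a_j})$ concentrates on $E$, and $|\sigma(p)|\le\limsup_j\|Tk_{a_j}\|$.

For the last assertion, take $E=b\Omega$. The proof of Lemma 3, with $\Gamma=U=\emptyset$, shows that the sequences concentrating on $b\Omega$ are exactly the weakly null sequences in the closed unit ball. ∎

For $r=0$ and strongly pseudoconvex points of $C^2$ domains, a closely related norm formula appears in [CS2].
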